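\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{An Elementary Proof of the Lower Bound for the Norm of the Minimal Residual Polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an infinite compact set $S\subset\R\setminus\{0\}$, let $L_n(S)$ be the least supremum norm on $S$ of a polynomial of degree at most $n$ with value $1$ at the origin, and let $\kappa(S):=\lim_{n\to\infty}\sqrt[n]{L_n(S)}$. For finite unions of intervals, Schiefermayr proved that $L_n(S)\geq2\kappa(S)^n/(1+\kappa(S)^{2n})$ and determined the sets for which equality holds. We give a short proof of his complete theorem which uses neither potential theory nor the alternation theorem. The inequality follows from the definition of $\kappa(S)$ by substituting a minimal polynomial into the classical Chebyshev polynomials, and the same substitution settles the case of equality.
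\end{abstract}

\noindent\emph{Mathematics Subject Classification (2020):} 41A17, 41A29, 65F10

\noindent\emph{Keywords:} Chebyshev polynomial, Estimated asymptotic convergence factor, Inverse polynomial image, Minimal residual polynomial, Minimum deviation

\section{Introduction}

Throughout, $S$ is an infinite compact subset of $\R$ with $0\notin S$. We write $\|\cdot\|_S$ for the supremum norm on $S$ and $\P_n$ for the space of complex polynomials of degree at most $n$, where $n\in\N=\{1,2,\ldots\}$. Since $\|\cdot\|_S$ is a norm on $\P_n$, the \emph{minimum deviation}
\begin{equation}\label{Ln}
L_n=L_n(S):=\min\bigl\{\|P\|_S:P\in\P_n,\ P(0)=1\bigr\}
\end{equation}
is attained, and $0<L_n\leq1$. A minimizer $R_n$ is called a \emph{minimal residual polynomial} for the degree $n$. We always take it to be real, which is possible because passing to the real parts of the coefficients does not increase the norm. Multiplying minimizers gives $L_{m+n}\leq L_mL_n$, so by Fekete's lemma the \emph{estimated asymptotic convergence factor}
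\begin{equation}\label{kappa}
\kappa=\kappa(S):=\lim_{n\to\infty}\sqrt[n]{L_n(S)}\in[0,1]
\end{equation}
is well defined. For the role of these quantities in the analysis of Krylov subspace methods, see Driscoll, Toh and Trefethen\,\cite{DTT}.

When $S$ consists of finitely many intervals, Schiefermayr\,\cite[Thm.\,2]{Sch-2011} proved that
\begin{equation}\label{LB0}
L_n(S)\geq\frac{2\kappa(S)^n}{1+\kappa(S)^{2n}},
\end{equation}
with equality precisely if $S$ is the inverse image
\[
P^{-1}([-1,1]):=\bigl\{z\in\C:P(z)\in[-1,1]\bigr\}
\]
for some polynomial $P$ of degree $n$. He also showed that $L_{n+1}=L_n$ for such a set if its convex hull contains $0$. His proof first uses Achieser's alternation theorem and a criterion of Peherstorfer to show that the inverse image of $[-1,1]$ under $R_n/L_n$ is real. The explicit Green's function belonging to this inverse image is then compared with the Green's function $g_S$ of $\overline{\C}\setminus S$ with pole at infinity. Finally, the result is translated by means of the theorem
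\begin{equation}\label{kappa-g}
\kappa(S)=\exp(-g_S(0)),
\end{equation}
for which see \cite[Thm.\,2.4(a)]{CSZ}. Christiansen, Simon and Zinchenko\,\cite{CSZ} treat real compact sets of positive capacity, again by alternation and Green's functions. The shortest earlier proof of \eqref{LB0} known to us is that of Eichinger, Luki\'c and Young\,\cite[(2.15)]{ELY}, who extend an inequality of \cite{Sch-2017}. They do not need the inverse image to be real. However, they still use its Green's function and the comparison with $g_S$, and \eqref{kappa-g} is still needed to arrive at \eqref{LB0}.

In the present paper, all assertions of the theorem are derived directly from the definitions \eqref{Ln} and \eqref{kappa}. The idea is to use $T_k(R_n/L_n)$, where $T_k$ is the Chebyshev polynomial of the first kind, as a trial polynomial for the degree $kn$. This gives \eqref{LB0} at once. For the remaining assertions, the deepest facts we use are that a nonconstant polynomial is an open mapping, and that the residues of a rational function which is $O(z^{-2})$ at infinity add up to zero. No assumption on the structure of $S$ is needed. The device of composing with $T_k$ to turn an asymptotic estimate into a sharp one is not new: Totik\,\cite{Totik-2001,Totik-2012} used it for Bernstein-type inequalities for derivatives.

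Section\,2 contains two short lemmas, one for each direction of the equality statement. The theorem is stated and proved in Section\,3.

\section{Two Properties of Minimal Residual Polynomials}

We begin with a necessary condition for minimality. It is known, see \cite[Thm.\,3.4 and Prop.\,3.7]{CSZ}, and the proof is a classical Markov correction argument, as in \cite[Thm.\,2.3]{ELY}.

\begin{lemma}\label{Lemma-Zeros}
Let $R$ be a real minimal residual polynomial for the degree $N$ on $S$. Then $\deg R\geq N-1$, and no open disk disjoint from $S$ contains two distinct zeros of $R$.
\end{lemma}
\begin{proof}
If the assertion fails, then at least one of the following choices is available:
\[
q(x):=\begin{cases}
1&\text{if }\deg R\leq N-2,\\
(x-u)(x-\bar{u})&\text{if $R$ has a nonreal zero $u$},\\
(x-u)(x-v)&\text{if $R$ has real zeros $u<v$ with $[u,v]\cap S=\emptyset$}.
\end{cases}
\]
In each case, $q>0$ on $S$, $q(0)\neq0$ and $x^2R/q\in\P_N$. For small $\varepsilon>0$, we have $0<1-\varepsilon x^2/q<1$ on $S$. Thus $(1-\varepsilon x^2/q)R\in\P_N$ has the value $1$ at the origin and a smaller norm than $R$, a contradiction.
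\end{proof}

The next lemma is a sufficient condition. Its statement is \cite[Cor.\,1]{Sch-2011}, where it is deduced from the alternation theorem and the structure of real inverse images. We prove it by summing residues, in the spirit of the classical proof of the extremality of $T_n$ by interpolation at its extreme points.

\begin{lemma}\label{Lemma-Image}
Suppose that $S=P^{-1}([-1,1])$ for a polynomial $P$ of degree $n\in\N$. Then $P$ is real and $L_n=1/|P(0)|$. If $0$ lies in the convex hull of $S$, then also $L_{n+1}=1/|P(0)|$.
\end{lemma}
\begin{proof}
The polynomial $P$ is real, since it takes real values at infinitely many real points. If $0$ is outside the convex hull of $S$, put $N:=n$ and $w(x):=x$. Otherwise, $0$ lies in a bounded component $(a,b)$ of $\R\setminus S$. Since $|P(a)|,|P(b)|\leq1<|P(0)|$, there is a point $c\in(a,b)$ with $P'(c)=0$, and we put $N:=n+1$ and $w(x):=x(x-c)$. In both cases, $w$ is nonzero and of constant sign on $S$.

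Clearly $L_N\leq L_n\leq1/|P(0)|$. Suppose that $L_N<1/|P(0)|$. Then the real polynomial $Q:=P(0)R_N$ satisfies $Q(0)=P(0)$ and $\|Q\|_S<1$. By the choice of $w$, the quotient $(P-Q)P'/w$ is a polynomial of degree at most $2n-2$. Hence the residues of
\[
\frac{(P-Q)P'/w}{P^2-1}=\frac{1-Q/P}{2w}\cdot\frac{(P^2-1)'}{P^2-1}
\]
at the zeros $y$ of $P^2-1$ add up to zero. With $m_y$ denoting the multiplicity of $y$, this reads
\[
\sum_{y}\frac{m_y}{2w(y)}\Bigl(1-\frac{Q(y)}{P(y)}\Bigr)=0.
\]
But every $y$ belongs to $S$, so $|Q(y)|<1=|P(y)|$. Thus all terms are nonzero and have the same sign, a contradiction.
\end{proof}

\section{The Inequality and the Case of Equality}

Recall that $T_k$, $k\in\N$, is the real polynomial of degree $k$ determined by
\begin{equation}\label{Tk}
T_k\bigl(\tfrac12(t+t^{-1})\bigr)=\tfrac12(t^k+t^{-k}),\qquad t\in\C\setminus\{0\}.
\end{equation}
Since $\frac12(t+t^{-1})\in[-1,1]$ if and only if $|t|=1$, we have $T_k^{-1}([-1,1])=[-1,1]$. The zeros of $T_k$ are $\cos\frac{(2j-1)\pi}{2k}$, $j=1,\ldots,k$, so any open set which meets $[-1,1]$ contains two of them once $k$ is large.

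We can now prove Schiefermayr's theorem, for finite unions of intervals and equally for all other infinite compact real sets.

\begin{theorem}\label{Thm-LB}
Let $n\in\N$, and let $S\subset\R$ be an infinite compact set with $0\notin S$. Then
\begin{equation}\label{LB}
L_n(S)\geq\frac{2\kappa(S)^n}{1+\kappa(S)^{2n}}.
\end{equation}
Equality holds if and only if $S=P^{-1}([-1,1])$ for some polynomial $P$ of degree exactly $n$. If $S$ is of this form and its convex hull contains $0$, then $L_{n+1}(S)=L_n(S)$.
\end{theorem}

\begin{proof}
The function $t\mapsto2t/(1+t^2)$ is an increasing bijection of $[0,1]$. For $m\in\N$, define $\rho_m\in(0,1]$ by $L_m=2\rho_m/(1+\rho_m^2)$. Then \eqref{LB} says that $\rho_n\geq\kappa^n$, and equality in \eqref{LB} says that $\rho_n=\kappa^n$. Since $\rho_m\leq L_m\leq2\rho_m$, definition \eqref{kappa} gives
\begin{equation}\label{limit}
\lim_{k\to\infty}\rho_{kn}^{1/k}=\kappa^n.
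\end{equation}

\emph{The inequality.} Put $P:=R_n/L_n$ and $F_k:=T_k\circ P\in\P_{kn}$. We have $P(S)\subseteq[-1,1]$ and $P(0)=\frac12(\rho_n+\rho_n^{-1})$, hence $\|F_k\|_S\leq1$ and, by \eqref{Tk}, $F_k(0)=\frac12(\rho_n^k+\rho_n^{-k})$. Therefore
\begin{equation}\label{key}
L_{kn}\leq\frac{1}{F_k(0)},\qquad\text{that is,}\qquad\rho_{kn}\leq\rho_n^k.
\end{equation}
By \eqref{limit}, $\kappa^n\leq\rho_n$, which is \eqref{LB}.

\emph{Necessity.} Let $\rho_n=\kappa^n$. Inequality \eqref{LB} for the degree $kn$ gives $\rho_{kn}\geq\kappa^{kn}=\rho_n^k$. Thus equality holds in \eqref{key}, and for every $k$, $F_k/F_k(0)$ is a minimal residual polynomial for the degree $kn$. For $k=2$, Lemma\,\ref{Lemma-Zeros} yields $2\deg P\geq2n-1$, so $\deg P=n$. Suppose that $P(z)\in[-1,1]$ for some $z\in\C\setminus S$, and let $U$ be an open disk around $z$ disjoint from $S$. The open set $P(U)$ meets $[-1,1]$, so it contains two distinct zeros of $T_k$ for large $k$. Then $U$ contains two distinct zeros of $F_k$, contrary to Lemma\,\ref{Lemma-Zeros}. Hence $S=P^{-1}([-1,1])$.

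\emph{Sufficiency.} Now let $P$ be any polynomial of degree $n$ with $S=P^{-1}([-1,1])$. By Lemma\,\ref{Lemma-Image}, after replacing $P$ by $-P$ if necessary, $P(0)=1/L_n=\frac12(\rho_n+\rho_n^{-1})$. The set $S$ is also the inverse image of $[-1,1]$ under $T_k\circ P$, which has degree $kn$. So the same lemma gives $1/L_{kn}=|T_k(P(0))|=\frac12(\rho_n^k+\rho_n^{-k})$, that is, $\rho_{kn}=\rho_n^k$. By \eqref{limit}, $\rho_n=\kappa^n$.

The last assertion of the theorem is contained in Lemma\,\ref{Lemma-Image}.
\end{proof}

\begin{remark}
The same substitution accounts for the factor $2$ in the analogous bound of \cite{Sch-2008} for the least norm $t_n$ of a monic polynomial of degree $n$ on $S$. As $T_k$ has leading coefficient $2^{k-1}$, it gives $t_{kn}\leq2(t_n/2)^k$. Hence $t_n\geq2\tau^n$, where $\tau:=\lim_{m\to\infty}t_m^{1/m}$ is the Chebyshev constant of $S$.
\end{remark}

Green's functions are needed only if one wishes to restate \eqref{LB} as the refined Bernstein--Walsh inequality of \cite[Cor.\,3]{Sch-2011}.

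\begin{corollary}
Let $K$ be a finite union of nondegenerate compact real intervals, and let $Q\in\P_n$. Then
\[
|Q(x)|\leq\|Q\|_K\cosh\bigl(n\,g_K(x)\bigr)\qquad(x\in\R\setminus K).
\]
\end{corollary}
\begin{proof}
Put $S:=K-x$. Then $|Q(x)|\leq\|Q\|_K/L_n(S)$ by \eqref{Ln}, and $\kappa(S)=\exp(-g_K(x))$ by \eqref{kappa-g}. Now apply \eqref{LB}.
\end{proof}

\end{document}
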